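\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Period maps without the $\partial\overline{\partial}$-lemma]{Period maps for generalized complex manifolds without the $\partial\overline{\partial}$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twisted cohomology of a compact generalized complex manifold carries a Hodge filtration. We study its variation with no assumption on the cohomology of the fibers, and we allow singular fibers. We prove Griffiths transversality and show that the period maps of a holomorphic family are meromorphic, also across the singular fibers. They need not be holomorphic, even when all fibers are smooth and the filtration has constant dimensions. We also prove a monodromy theorem, with an optimal bound in terms of the type, and show that a generalized K\"ahler total space gives a polarized variation of Hodge structure.
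\end{abstract}

\maketitle

\section{Introduction}

Generalized complex geometry, due to Hitchin \cite{hit} and Gualtieri \cite{gual}, has complex and symplectic geometry as its two extreme cases. A generalized complex structure on a compact $2n$-manifold $M$ with closed $3$-form $H$ splits the bundle of forms as $U_{-n}\oplus\dots\oplus U_n$. The classes with a representative in $U_p\oplus U_{p-2}\oplus\cdots$ form a subspace $F^pH(M)$ of twisted cohomology, so that for each parity we have a Hodge filtration
\begin{equation*}
\cdots\subseteq F^{p-2}H(M)\subseteq F^pH(M)\subseteq\cdots\subseteq H^*(M,H)\otimes\C .
\end{equation*}
If the $\partial\db$-lemma holds, the filtration comes from a Hodge decomposition \cite{cav}.

Baraglia \cite{bar} defined smooth and holomorphic families of generalized complex manifolds, their twisted Gauss-Manin connection $\nabla$, and their period maps $\cP^p(b)=F^pH(M_b)$. His main results concern families in which every fiber is smooth and satisfies the $\partial\db$-lemma. For these he proved Griffiths transversality,
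\begin{equation}\label{eq:gt}
\nabla (F^pH)\subseteq T^*B\otimes F^{p+2}H,
\end{equation}
and showed that the period maps of a holomorphic family are holomorphic \cite[Propositions 4.4 and 4.7]{bar}. The purpose of this paper is to remove both assumptions on the fibers.

Other work on period maps in this setting treats particular classes of structures. Goto \cite{got} considers generalized Calabi-Yau structures under a cohomological condition, Fiorenza and Manetti \cite{fm} formal generalized deformations of K\"ahler manifolds, and Cavalcanti and Gualtieri \cite{cg} stable structures, for which they use periods of a different kind. For ordinary complex manifolds with $H=0$, Griffiths' theory \cite{gri} extends to arbitrary proper maps by means of the direct image theorem \cite{gra}, the description of the connection in \cite{ko}, and the regularity and monodromy theorems \cite{del,lan,sga}. These do not apply to a generalized complex manifold, which need not admit any complex structure. It is locally the product of a holomorphic Poisson manifold and a symplectic manifold \cite{ab,bai}, but the transition maps are only smooth.

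In Section \ref{sec:smooth} we consider smooth families. Proposition \ref{smooth} shows that the $F^pH$ are smooth subbundles over a dense open set, where they satisfy (\ref{eq:gt}) and their variation is given by the generalized Kodaira-Spencer class. It follows that (\ref{eq:gt}) holds on every open set on which it makes sense.

Section \ref{sec:deg} introduces degenerating families. These are the proper surjective generalized holomorphic maps $\pi:X\to B$ to a complex manifold, and the holomorphic families of \cite{bar} with compact fibers are the submersions among them. Propositions \ref{koszul} and \ref{finite} show that the Hodge filtrations of the smooth fibers are computed, near any point of $B$, by a complex of holomorphic vector bundles of finite rank. This takes the place of the direct image theorem.

Section \ref{sec:gm} studies the connection near a singular fiber. We prove that periods have moderate growth (Proposition \ref{regular}) and that the local monodromy $T$ satisfies
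\begin{equation*}
(T^e-1)^{d+1}=0
\end{equation*}
for some $e\ge1$, whenever $d\geq 0$ and the type of $X$ is at most $d+\dim_\C B$ at the critical points of that fiber (Theorem \ref{monodromy}). Neither the symplectic directions nor the twist $H$ enter the exponent, and the exponent is optimal.

The main result is Theorem \ref{main} in Section \ref{sec:var}. For every degenerating family, and after any holomorphic base change for which the singular fibers lie over a normal crossing divisor $E$, the Hodge filtrations agree outside a proper analytic subset with coherent subsheaves $\cF^p$ of Deligne's extension, and
\begin{equation*}
\nabla\cF^p\subseteq\Omega^1(\log E)\otimes\cF^{p+2}.
\end{equation*}
In particular the period maps are always meromorphic. They are holomorphic at every smooth fiber whose generalized Fr\"olicher spectral sequence degenerates, which recovers the theorem of \cite{bar}. We deduce that the period maps of any holomorphic family are holomorphic on the strata of an analytic stratification (Proposition \ref{strata}). We also deduce that if one fiber satisfies the $\partial\db$-lemma then almost all do (Proposition \ref{ddbar}). The openness of this condition was proved in \cite[Proposition 4.2]{bar}.

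One might hope that the period maps are holomorphic as soon as they are defined, that is, as soon as the dimensions of the $F^pH$ are constant. Section \ref{sec:special} shows that this is false (Proposition \ref{counter}), so that meromorphic cannot be improved to holomorphic. Finally, in Section \ref{sec:gk} we suppose that the total space is generalized K\"ahler. We show that the variation of Hodge structure is then polarized, so that the limit of the Hodge filtration at a singular fiber is part of a mixed Hodge structure.

\section{Hodge filtrations in smooth families}\label{sec:smooth}

\subsection{Generalized complex geometry}

We use the conventions of \cite{bar}, where the following facts are reviewed. Let $M$ have dimension $2n$, let $H$ be a real closed $3$-form, and let $J$ be a generalized complex structure on $\TT M=TM\oplus T^*M$ with $+i$-eigenbundle $L$. All forms have complex coefficients unless stated otherwise. In the spin representation on forms, $J$ acts on $U_k$ by $-ik$. We call $k$ the {\em level}. The line $U_{-n}$ is the annihilator of $L$, and $U_k=\wedge^{k+n}\overline L\cdot U_{-n}$. Thus $L$ lowers the level by one and $\overline L$ raises it by one. We have $\overline{U_k}=U_{-k}$ and $d_H=d+H\wedge=\partial+\db$, where $\partial$ has level $-1$ and $\db$ has level $1$. The complex $(\Gamma(U_*),\db)$ is elliptic. For a complex structure, $U_k=\bigoplus_{q-p=k}\wedge^{p,q}T^*M$.

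The Mukai pairing $\langle\,,\rangle$ takes values in top degree forms. It pairs $U_k$ perfectly with $U_{-k}$ and trivially with the other summands. If $M$ is compact then $\int\langle d_H\alpha,\beta\rangle=\int\langle\alpha,d_H\beta\rangle$, and $Q(\alpha,\beta)=\int\langle\alpha,\beta\rangle$ is a non-degenerate form on twisted cohomology.

We write $H^{[p]}(M)$ for the part of the complex twisted cohomology represented by forms of levels congruent to $p$ modulo $2$, and $h^{[p]}$ for its dimension. The generalized Fr\"olicher spectral sequence {\em degenerates} if $\sum_k\dim H^k_{\db}(M)=h^{[0]}+h^{[1]}$. The $\partial\db$-lemma is equivalent to degeneration together with
\begin{equation}\label{eq:opp}
F^pH(M)\oplus\overline{F^{-p-2}H(M)}=H^{[p]}(M)\quad\text{for all }p,
\end{equation}
see \cite{cav} and \cite[Section 4.1]{bar}.

\subsection{The Rees complex}

Let $M$ be compact and set
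\begin{equation*}
C^p(M)=\Gamma(U_p\oplus U_{p-2}\oplus\cdots).
\end{equation*}
Then $d_H$ maps $C^p$ to $C^{p+1}$, so $C^*(M)$ is a $\mathbb Z$-graded complex. By definition $F^pH(M)$ is the image of $H^p(C^*(M))\to H^{[p]}(M)$. There is an exact sequence of complexes
\begin{equation}\label{eq:rees}
0\to C^{*-2}(M)\to C^*(M)\to(\Gamma(U_*),\db)\to0.
\end{equation}
Iterating it filters the symbol sequence of $C^*(M)$ with exact quotients, and the filtration is finite in each degree. Hence $C^*(M)$ is elliptic. Put
\begin{equation*}
c^p=\dim H^p(C^*(M)),\qquad f^p=\dim F^pH(M).
\end{equation*}
Both numbers vanish for $p<-n$ and equal $h^{[p]}$ for $p\ge n$.

For $\alpha\in C^p$ let $\alpha_p$ be its component of level $p$. The assignment $[\alpha]\mapsto[\alpha_p]$ identifies $F^pH/F^{p-2}H$ with a subquotient of $H^p_{\db}(M)$, namely the classes $[\alpha_p]$ with $\alpha$ closed, modulo those with $\alpha$ exact as a form. Indeed if $\alpha_p=\db\gamma$ with $\gamma$ of level $p-1$, then $\alpha-d_H\gamma\in C^{p-2}$.

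\begin{proposition}\label{duality}
The annihilator of $F^{-p-2}H(M)$ in $H^{[p]}(M)$ with respect to $Q$ is $F^pH(M)$. Consequently
\begin{equation}\label{eq:dual}
c^p+c^{-p-2}\ \ge\ f^p+f^{-p-2}\ =\ h^{[p]}.
\end{equation}
Equality holds for all $p$ if and only if the spectral sequence degenerates.
\end{proposition}
\begin{proof}
The Mukai pairing vanishes on $C^p\times C^{-p-2}$. Conversely, let $\alpha$ represent a class in the annihilator. Choose Hermitian metrics. The functional $\beta\mapsto\int\langle\alpha,\beta\rangle$ on $C^{-p-2}$ is the $L^2$ product with a smooth section orthogonal to the closed elements. By Hodge theory for $C^*(M)$, this section is the image of a smooth section under the adjoint differential. Hence there is a form $\gamma$, of parity opposite to $\alpha$, such that
\begin{equation*}
\int\langle\alpha,\beta\rangle=\int\langle\gamma,d_H\beta\rangle=\int\langle d_H\gamma,\beta\rangle\quad\text{for all }\beta\in C^{-p-2}.
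\end{equation*}
So $\alpha-d_H\gamma\in C^p$. This proves the first statement and (\ref{eq:dual}).

Equality for all $p$ means that all the maps $H^p(C^*)\to H^{[p]}$ are injective. In that case so are the maps $H^{p-2}(C^*)\to H^p(C^*)$, and (\ref{eq:rees}) gives $\dim H^p_{\db}=c^p-c^{p-2}$. Summing over $p$ gives degeneration. Conversely, degeneration forces equality in each of the inequalities $f^p-f^{p-2}\le\dim H^p_{\db}$. Then $f^p=\sum_{i\ge0}\dim H^{p-2i}_{\db}$, and this is at least $c^p$ by (\ref{eq:rees}).
\end{proof}

\subsection{Griffiths transversality}

By a {\em smooth family} we mean a fiber bundle $M\to B$ with compact fibers, a closed $3$-form $H$ on $M$, and generalized complex structures $J_b$ on $(M_b,H|_{M_b})$ which depend smoothly on $b$. These are the smooth families of \cite{bar} obtained by fiberwise reduction. The twisted cohomology groups of the fibers form a vector bundle with a flat connection $\nabla$ which preserves $Q$ \cite[Section 2.3]{bar}. Over a contractible open set, restriction identifies the twisted cohomology of the total space with the space of flat sections. If $\alpha$ is a form on $M$ whose restrictions to the fibers are $d_H$-closed, and $s(b)=[\alpha|_{M_b}]$, then
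\begin{equation}\label{eq:gm}
(\nabla_vs)(b)=[(i_{\tilde v}d_H\alpha)|_{M_b}]
\end{equation}
for any lift $\tilde v$ of the vector field $v$.

Locally on $B$, after a trivialization and a $B$-field transformation, we may take the fiber and $H$ to be fixed. Then $\nabla$ is induced by ordinary differentiation. Along a curve $b(\tau)$ with initial tangent $v$, the bundle $L_{b(\tau)}$ is the graph of a map $\tau\kappa+O(\tau^2)$ from $L_{b(0)}$ to its conjugate. The class of $\kappa$ in the Lie algebroid cohomology $H^2(L_{b(0)})$ is the generalized Kodaira-Spencer class of $v$. We extend $\kappa$ by zero on $\overline L_{b(0)}$ and let it act on forms in the spin representation. It raises the level by two.

\begin{proposition}\label{smooth}
For a smooth family let $B^\circ$ be the set of points near which all the $c^p(M_b)$ are constant. Then $B^\circ$ is open and dense, and contains every $b$ for which the spectral sequence of $M_b$ degenerates. Over $B^\circ$ the $F^pH(M_b)$ form smooth subbundles satisfying (\ref{eq:gt}). The map
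\begin{equation*}
F^pH/F^{p-2}H\to F^{p+2}H/F^pH
\end{equation*}
defined by $\nabla_v$ is the map of subquotients induced by the action $H^p_{\db}\to H^{p+2}_{\db}$ of the generalized Kodaira-Spencer class of $v$.
\end{proposition}
\begin{proof}
The $c^p$ are dimensions of kernels of Laplacians, so they are upper semicontinuous \cite[Theorem 7.3]{kod}. Only finitely many of them can vary, so $B^\circ$ is open and dense. At a point of degeneration the sums $c^p+c^{-p-2}$ take the least value allowed by (\ref{eq:dual}), so such a point lies in $B^\circ$.

Over $B^\circ$ the harmonic elements of $C^p(M_b)$ form a smooth vector bundle \cite[Theorem 7.4]{kod}, and $F^pH$ is its image under a smooth bundle map. So $f^p$ is lower semicontinuous on $B^\circ$, and by (\ref{eq:dual}) it is locally constant. Thus $F^pH$ is a smooth subbundle, and any local section $s$ is represented by closed forms $\alpha(b)\in C^p(M_b)$ which depend smoothly on $b$.

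Along a curve as above, $\exp\tau(\kappa+\overline\kappa)$ carries $J_{b(0)}$ to $J_{b(\tau)}$ to first order in $\tau$. Its spin action therefore does the same for the bundles $U_k$. It follows that the components $\alpha_k$ of $\alpha$ satisfy $\dot\alpha_k-(\kappa+\overline\kappa)\alpha_k\in\Gamma(U_k)$ at $\tau=0$. Summing over $k\le p$ gives
\begin{equation*}
\dot\alpha-\kappa\,\alpha_p\in C^p(M_{b(0)}).
\end{equation*}
Since $\nabla_vs=[\dot\alpha]$, the remaining statements follow.
\end{proof}

\begin{remark}
By density, (\ref{eq:gt}) holds on any open set over which $F^pH$ is a $C^1$ subbundle and $F^{p+2}H$ is a continuous subbundle.
\end{remark}

\section{Degenerating families of generalized complex structures}\label{sec:deg}

\subsection{Generalized holomorphic maps}\label{sec:ghm}

\begin{definition}
Let $(X,H,J)$ be a generalized complex manifold of dimension $2(n+m)$ and let $B$ be a connected complex manifold of complex dimension $m$. A {\em degenerating family} is a proper surjective smooth map $\pi:X\to B$ such that $d(u\circ\pi)$ is a section of $L$ for every local holomorphic function $u$ on $B$. We write $B^*$ for the open set of regular values and $X_b=\pi^{-1}(b)$.
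\end{definition}

Over $B^*$ the isotropic subbundle $N=\pi^*T^*B\subset\TT X$ is $J$-invariant. So $J$ induces a generalized complex structure on $N^\perp/N$, whose restriction to $X_b$ is $\TT X_b$. The condition on $d(u\circ\pi)$ is the transpose of the condition in \cite[Definition 3.2]{bar}. Thus a holomorphic family with compact fibers over a connected base is the same as a degenerating family with $B^*=B$.

We use the following local structure theorem of Abouzaid-Boyarchenko \cite{ab} and Bailey \cite{bai}. Up to a diffeomorphism and a $B$-field transformation, each $x\in X$ has a neighborhood $Y\times O$, where $O$ is a symplectic ball and $Y$ is a holomorphic Poisson manifold whose complex dimension is the type of $J$ at $x$. In such a chart $L\cap T^*X_\C$ is contained in $\wedge^{1,0}T^*Y$. Therefore $\pi$ is independent of the point of $O$ and is given by a holomorphic map $Y\to B$.

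\begin{proposition}
The set $B\setminus B^*$ is a nowhere dense analytic subset of $B$.
\end{proposition}
\begin{proof}
Cover $X$ by countably many charts $Y_i\times O_i$. Let $Y^c$ be the disjoint union of the critical loci of the maps $Y_i\to B$, and let $g:Y^c\to B$ be the resulting holomorphic map. Its image is $B\setminus B^*$. If $K\subset B$ is compact, then $\pi^{-1}(K)$ is a finite union of compact subsets of charts. So $K\cap g(Y^c)$ is the image of a compact subset of $Y^c$, which means that $g$ is semi-proper. The image of a semi-proper holomorphic map is analytic by Kuhlmann's theorem \cite{kuh}. It is nowhere dense by Sard's theorem.
\end{proof}

\begin{proposition}\label{restrict}
For $b\in B^*$, restriction of forms from $X$ to $X_b$ preserves the level. In particular it commutes with $\db$.
\end{proposition}
\begin{proof}
Let $\pi_1,\dots,\pi_m$ be the components of $\pi$ in holomorphic coordinates. At a point of $X_b$, restriction is the quotient by the ideal generated by the $d\pi_j\in L$ and $d\overline\pi_j\in\overline L$. This ideal is graded by level, so the forms on $X_b$ inherit a grading which is reversed by conjugation. The Clifford action of $N^\perp$ descends to that of $\TT X_b$. Hence the $+i$-eigenbundle $L_b$ of the fiber lowers this grading by one and $\overline L_b$ raises it by one. The lowest non-zero piece is annihilated by $L_b$, so the grading is a shift of the grading by level on $X_b$. Both are reversed by conjugation, so the shift is zero.
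\end{proof}

\subsection{A Koszul complex}

We now replace the complexes $C^*(X_t)$ by complexes on a fixed space whose differential is affine in $t$. The construction is a twisted form of the derived de Rham complex \cite{ill}. The idea of obtaining coherence from parametrized Koszul complexes and Fredholm theory appears in Levy's proof of the direct image theorem \cite{levy}.

For the rest of this section $B$ is a ball about $0$ in $\C^m$. Let
\begin{equation*}
K=\C[\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_m]\otimes\Omega_c(X),
\end{equation*}
where the $\xi_j$ are odd variables, the $\eta_j$ are even, $\Omega_c$ denotes compactly supported forms, and the usual sign rule applies. For $t\in B$ put $g_j=\pi_j-t_j$. Extend $d$ to an odd derivation $\Theta$ by
\begin{equation*}
\Theta\xi_j=g_j+\eta_j,\qquad\Theta\eta_j=-dg_j,
\end{equation*}
and set $D_t=\Theta+H\wedge$. Then $\Theta^2=0$ and $D_t^2=0$.

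Give $\xi_j$ level $-1$ and $\eta_j$ level $-2$, and let $K_k$ be the part of $K$ of level $k$. It is the space of compactly supported sections of a bundle of finite rank. Since $dg_j\in L$, the operator $D_t$ is the sum of an operator of level $-1$ and the operator
\begin{equation*}
D'_t=\db+\sum_jg_j\frac{\partial}{\partial\xi_j}-\sum_jdg_j\wedge\frac{\partial}{\partial\eta_j}
\end{equation*}
of level $1$. Put $\ell=n+m+1$ and
\begin{equation*}
K_{\le p}=\bigoplus_{i\ge0}K_{p-2i},\qquad K^p=K_{\le p}/K_{\le p-2\ell}=\bigoplus_{0\le i<\ell}K_{p-2i}.
\end{equation*}
Then $(K^*,D_t)$ is a complex of first order operators between bundles of finite rank. Its symbol is independent of $t$, and it is elliptic for the same reason as $C^*(M)$.

For $p\le n+1$ we have $p-2\ell<-n-m$, so no element of $K_{\le p-2\ell}$ has a term free of $\xi$ and $\eta$. If $t\in B^*$, setting $\xi=\eta=0$ and restricting to $X_t$ therefore gives a chain map $r_t:K^p\to C^p(X_t)$ in degrees $p\le n+1$.

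The complex is contractible away from $X_t$. To see this, let $a_j$ be smooth functions on an open set with $\sum a_jg_j=1$, and put
\begin{equation}\label{eq:h}
\nu=\sum_j(a_j\eta_j+da_j\,\xi_j),\qquad h=\Big(\sum_ja_j\xi_j\Big)\sum_{k=0}^{\ell+m-1}(-\nu)^k.
\end{equation}
We have $\Theta(\sum a_j\xi_j)=1+\nu$, so $\Theta\nu=0$ and $\Theta h=1-(-\nu)^{\ell+m}$. Multiplication by $da_j\,\xi_j$ preserves $K_{\le p}$, and every non-zero term of $\nu^{\ell+m}$ contains at least $\ell$ factors $\eta_j$. Hence multiplication by $h$ maps $K^p$ to $K^{p-1}$, and on this open set
\begin{equation}\label{eq:hom}
[D_t,h]=1 \quad\text{on } K^*.
\end{equation}
Here and below brackets of operators are graded commutators.

\begin{proposition}\label{koszul}
For $t\in B^*$ and $p\le n$, the map $r_t$ induces an isomorphism $H^p(K^*,D_t)\simeq H^p(C^*(X_t))$.
\end{proposition}
\begin{proof}
Take $a_j=\overline g_j/|g|^2$ in (\ref{eq:h}). Then $h$ acts on the sections which vanish to infinite order along $X_t$, so these form an acyclic subcomplex of $K^*$. We may therefore replace $K$ by its quotient $\hat K$ by such sections. We will show that restriction is a quasi-isomorphism from $(\hat K,D'_t)$ to the $\db$-complex of $X_t$. The proposition then follows by the five lemma, applied to the finite filtrations of $\hat K_{\le *}/\hat K_{\le *-2\ell}$ and $C^*(X_t)/C^{*-2\ell}(X_t)$ by level.

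A neighborhood of $X_t$ is a product of $X_t$ and a ball, with $g$ as the second projection. By Borel's lemma
\begin{equation*}
\hat K=\C[\xi,\eta]\otimes\wedge(dg,d\overline g)\otimes\Omega(X_t)[[g,\overline g]].
\end{equation*}
Let $R$ be the free graded commutative algebra on the $6m$ elements $g_j,\overline g_j,dg_j,d\overline g_j,\xi_j,\eta_j$. Let $I$ be the ideal they generate and $R_q$ the span of the monomials of length $q$. The generators act on $\hat K$ homogeneously, with levels $0,0,-1,1,-1,-2$. So the filtration $I^q\hat K$ is compatible with the grading by level. It is complete and separated in each level, and
\begin{equation*}
I^q\hat K/I^{q+1}\hat K=R_q\otimes\Omega(X_t).
\end{equation*}
For a monomial $u\in R$ and a form $\alpha$ we have $D_t(u\alpha)=(\Theta u)\alpha\pm u\,d_H\alpha$. Comparing levels gives $D'_t(u\alpha)=(\delta u)\alpha\pm u\,\db\alpha$, where $\delta$ is the derivation of $R$ with
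\begin{equation*}
\delta\overline g_j=d\overline g_j,\qquad\delta\xi_j=g_j,\qquad\delta\eta_j=-dg_j,
\end{equation*}
which vanishes on the other generators. By Proposition \ref{restrict}, the $q$-th graded piece is thus the tensor product of $(R_q,\delta)$ with the $\db$-complex of $X_t$. Now $R_1$ is acyclic and $R_q$ is its $q$-th graded symmetric power. So the graded pieces with $q>0$ are acyclic, and by completeness so is $I\hat K$. This is the kernel of the surjective restriction map.
\end{proof}

\subsection{Reduction to finite rank}

In the next result the point $0$ may be a critical value.

\begin{proposition}\label{finite}
Over a neighborhood $V$ of $0$ there is a complex of holomorphic vector bundles of finite rank
\begin{equation*}
G^{-n-1}\to G^{-n}\to\cdots\to G^{n+1}
\end{equation*}
with chain maps $G^*_t\to(K^*,D_t)$ which induce isomorphisms on $H^p$ for $|p|\le n$ and all $t\in V$. These maps are holomorphic in $t$ for the $C^\infty$ topology on $K^*$.
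\end{proposition}
\begin{proof}
Take $\epsilon>0$ small. For $|t|<\epsilon$ define $h_t$ on $\{|\pi|>\epsilon\}$ by (\ref{eq:h}), with
\begin{equation*}
a_j=\overline\pi_j\Big/\sum_k\overline\pi_k(\pi_k-t_k).
\end{equation*}
This is holomorphic in $t$. As $\pi$ is proper, there is a compactly supported smooth function $\chi$ equal to $1$ on $\{|\pi|\le2\epsilon\}$. By (\ref{eq:hom}) the chain map
\begin{equation*}
\Psi_t=1-[D_t,(1-\chi)h_t]=\chi+d\chi\wedge h_t
\end{equation*}
is a bundle map with compact support. Choose a properly supported pseudodifferential operator $P:K^*\to K^{*-1}$ of order $-1$ whose principal symbol is a contracting homotopy for the symbol sequence. Then
\begin{equation*}
\Phi_t=(1-[D_t,P])\Psi_t
\end{equation*}
is a holomorphic family of operators of order $-1$, with kernels supported in a fixed compact subset of $X\times X$ in each degree. It commutes with $D_t$, and
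\begin{equation}\label{eq:phi}
1-\Phi_t=[D_t,P_t],\qquad P_t=(1-\chi)h_t+P\Psi_t.
\end{equation}

The operator $\Phi_t$ is compact on $L^2$ sections. Choose a small circle about $1$, with $0$ outside it, which misses the spectrum of $\Phi_0$ in the degrees $|p|\le n+1$. For $t$ in a neighborhood $V$ of $0$ the integral
\begin{equation*}
\Pi_t=\frac1{2\pi i}\oint(\lambda-\Phi_t)^{-1}d\lambda
\end{equation*}
is a holomorphic family of projections of finite rank. Let $G^p_t$ be its image in degree $p$. For every $k$ we have $2\pi i\,\Pi_t=\Phi_t^k\oint\lambda^{-k}(\lambda-\Phi_t)^{-1}d\lambda$. So $\Pi_t$ is holomorphic as a map from $L^2$ to every Sobolev space, and its values have support in a fixed compact set.

If $\lambda\ne0$ and $(\lambda-\Phi_t)y=x$ with $x\in K^p$ and $y\in L^2$, then iterating $y=\lambda^{-1}(x+\Phi_ty)$ shows that $y\in K^p$. Hence the resolvents, and with them $\Pi_t$, commute with $D_t$ on $K^*$. For the same reason $1-\Phi_t$ is invertible on $K^p\cap\ker\Pi_t$. Thus $G^*$ is a complex of holomorphic bundles, and $G^*_t$ is a direct summand of $K^*$ in these degrees.

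It remains to see that the complementary summand has no cohomology for $|p|\le n$. Let $x\in K^p\cap\ker\Pi_t$ be closed, and write $x=(1-\Phi_t)y$ with $y\in K^p\cap\ker\Pi_t$. Then $(1-\Phi_t)D_ty=0$, so $D_ty=0$. By (\ref{eq:phi}), $x=D_t(1-\Pi_t)P_ty$.
\end{proof}

\section{The twisted Gauss-Manin connection near a singular fiber}\label{sec:gm}

\subsection{Local resolutions}\label{sec:res}

Let $\pi:X\to B$ be a degenerating family and let $\varphi:\Delta\to B$ be a holomorphic map of the unit disc with $\varphi(\Delta^*)\subset B^*$. Put
\begin{equation*}
Z=\{(x,w)\in X\times\Delta\,|\,\pi(x)=\varphi(w)\}.
\end{equation*}
The projection $w:Z\to\Delta$ is proper, with fibers $Z_w=X_{\varphi(w)}$, and $Z^*=Z\setminus Z_0$ is a smooth family over $\Delta^*$.

In a chart $Y\times O$ as in Section \ref{sec:ghm} we have $Z=Y'\times O$, where $Y'=Y\times_B\Delta$ is a complex analytic space. Its open subset $\{w\ne0\}$ is smooth of pure dimension $\dim Y-m+1$. By resolution of singularities \cite{bm} there are a complex manifold $\tilde Y$ and a proper holomorphic map $\mu:\tilde Y\to Y'$, an isomorphism over $\{w\neq0\}$, such that near each of its zeros
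\begin{equation}\label{eq:mono}
w=z_1^{a_1}\cdots z_k^{a_k},\qquad a_j\ge1,
\end{equation}
in suitable coordinates on $\tilde Y$. We will not need any compatibility between the resolutions in different charts.

\subsection{Regularity}

The proof of the next result adapts the comparison argument of Grothendieck \cite{gro} and Deligne \cite{del} to smooth forms.

\begin{proposition}\label{regular}
Let $\alpha$ be a smooth form on $X\times\Delta$ whose restriction to $Z_w$ is $d_H$-closed for $w\ne0$. Suppose that $s(w)=[\alpha|_{Z_w}]$ is a holomorphic section of the flat bundle of twisted cohomology over $\Delta^*$. In any holomorphic frame in which the connection matrix is a constant matrix times $dw/w$, the coordinates of $s$ are meromorphic at $0$.
\end{proposition}
\begin{proof}
Let $e=(e_1,\dots,e_r)$, written as a column, be the frame dual to the given one under $Q$. The coordinates are the functions $Q(s,e_i)$. Since $Q$ is flat, $\nabla e=Ae\,dw/w$ for a constant matrix $A$. On $\C^r$-valued forms on $Z^*$ put
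\begin{equation*}
d_A=d-A\frac{dw}{w}\wedge,\qquad d_{A,H}=d_A+H\wedge.
\end{equation*}

We first represent $e$ by a $d_{A,H}$-closed form. Over a sector the frame $w^{-A}e$ is flat, so it is represented by a column $\zeta$ of $d_H$-closed forms. Then $w^A\zeta$ is $d_{A,H}$-closed and represents $e$ on each fiber. Cover $\Delta^*$ by two sectors. Over each component of their intersection the two forms differ by a $d_{A,H}$-exact form, because their classes agree on the fibers. A partition of unity now gives a $d_{A,H}$-closed form $\varepsilon$ on $Z^*$ which represents $e$ on every fiber.

Next we show that $\varepsilon$ can be chosen with polynomial growth. Give $Z^*$ the metric induced from a metric on $X\times\Delta$. For $W\subset Z$ open, call a form $\omega$ on $W\cap Z^*$ {\em moderate} if on each compact subset of $W$ we have $|\omega|+|d\omega|=O(|w|^{-q})$ for some $q$. The moderate forms and all forms on $Z^*$ give two bounded complexes of fine sheaves on $Z$ with differential $d_A$. We claim that the inclusion is a quasi-isomorphism.

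The claim is local on $Z$, so we may use a resolution as above. The maximal minors of the Jacobian of $\tilde Y\to Y\times\Delta$ have common zeros only where $w=0$. By the Nullstellensatz, our metric and a smooth metric on $\tilde Y\times O$ are therefore locally comparable up to powers of $|w|$. Since $\mu$ is proper, our two complexes are the direct images of the corresponding complexes of fine sheaves on $\tilde Y\times O$, and it suffices to prove the claim there.

Take a neighborhood $\{|z_1|,\dots,|z_k|<2\rho\}\times O'$ on which (\ref{eq:mono}) holds, with $O'$ a ball. Its subset $\{w\ne0\}$ retracts onto the torus $\{|z_j|=\rho\}\times\{0\}$, by moving each $|z_j|$ linearly to $\rho$ and contracting $O'$. Along this homotopy $|w|$ decreases by at most a constant factor. The derivatives of the homotopy and the parallel transport for $d_A$ are bounded by powers of $|w|^{-1}$. So the homotopy operator preserves polynomial bounds, and by the homotopy formula it preserves moderate forms. Forms pulled back from the torus are moderate. Thus both complexes are homotopy equivalent, by restriction, to the $d_A$-complex of the torus. This proves the claim.

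It follows that the inclusion of global sections is an isomorphism on $d_A$-cohomology. Filtering by the degree of forms, it is also an isomorphism on $d_{A,H}$-cohomology. We may therefore assume that $\varepsilon$ is moderate, so that
\begin{equation*}
|Q(s,e_i)(w)|=\Big|\int_{Z_w}\langle\alpha,\varepsilon_i\rangle\Big|\le C|w|^{-q}\,{\rm vol}(Z_w),\qquad0<|w|\le\tfrac12.
\end{equation*}
The part of $Z^*$ over $|w|\le\frac12$ has finite volume, being covered by the images of finitely many compact subsets of the manifolds $\tilde Y\times O$. By the coarea formula ${\rm vol}(Z_w)$ is integrable in $w$. So $w^qQ(s,e_i)$ is holomorphic and integrable on a punctured disc, and has at most a simple pole.
\end{proof}

\subsection{Monodromy}

For complex manifolds with $H=0$ the following is the classical monodromy theorem \cite{lan,sga}, and the local computation in the proof is the classical one. The additional steps are to glue the local statements without a global resolution, and to show that the twist does not enlarge the Jordan blocks.

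\begin{theorem}\label{monodromy}
Let $T$ be the monodromy of the twisted Gauss-Manin connection of $Z^*\to\Delta^*$. Let $d\ge0$ be an integer such that $J$ has type at most $m+d$ at every critical point of $\pi$ on $X_{\varphi(0)}$. Then $(T^e-1)^{d+1}=0$ for some $e\ge1$. One can always take $d=n$, and the exponent $d+1$ is optimal for all $0\le d\le n$.
\end{theorem}
\begin{proof}
Let $Z^\infty$ be the pullback of $Z^*$ to the universal cover of $\Delta^*$, and let $\iota:Z^\infty\to Z$ be the natural map. For a bounded below complex of sheaves $\mathcal A$ on $Z$, let $\psi\mathcal A=(R\iota_*\iota^{-1}\mathcal A)|_{Z_0}$ be the complex of nearby cycles. The deck transformation gives an automorphism $\tau$ of $\psi\mathcal A$. We first show that for some $e$
\begin{equation}\label{eq:nil}
(\tau^e-1)^{d+1}=0\quad\text{on }\psi\C
\end{equation}
in the derived category of $Z_0$.

Near a point which is not critical for $\pi$ we have $\psi\C=\C$ and $\tau=1$. Near a critical point, $\psi\C$ is the pullback under $Y'\times O\to Y'$ of the complex $\psi'$ of nearby cycles of $w$ on $Y'$. Also $\psi'=R\mu_*\tilde\psi$, where $\tilde\psi$ is the complex of nearby cycles on $\tilde Y$. In (\ref{eq:mono}) we have $k\le\dim\tilde Y\le d+1$, and the Milnor fiber is homotopy equivalent to a disjoint union of $(k-1)$-tori on which the monodromy has finite order. So the cohomology sheaves of $\tilde\psi$ lie in degrees $0,\dots,d$, and after shrinking the chart some $\tau^e-1$ vanishes on all of them. An endomorphism which vanishes on cohomology sheaves, when restricted to the truncation in degrees $\le j$, factors through the truncation in degrees $\le j-1$. Hence $(\tau^e-1)^{d+1}$ vanishes on $\tilde\psi$. This proves (\ref{eq:nil}) locally on $Z_0$, and by compactness one $e$ works everywhere.

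Since $Y'$ is smooth of pure dimension away from $w=0$, a shift of $\psi'$ is a perverse sheaf. So the sheaves $\mathcal Ext^j(\psi',\psi')$ vanish for $j<0$; see \cite[Sections 10.2 and 10.3]{ks} for both facts. This vanishing is preserved by taking the product with a ball. Thus $\mathcal Ext^j(\psi\C,\psi\C)=0$ on $Z_0$ for $j<0$, and
\begin{equation*}
{\rm Hom}(\psi\C,\psi\C)=\Gamma(Z_0,\mathcal Ext^0(\psi\C,\psi\C)).
\end{equation*}
An endomorphism which is locally zero is therefore zero, which proves (\ref{eq:nil}).

To include $H$, let $\mathcal T^j$ be the sheaf of forms on $X$ of degrees congruent to $j$ modulo $2$, divided by those of degree greater than $j$. With the differential $d_H$ this is a bounded below complex of fine sheaves, whose hypercohomology in large degrees is twisted cohomology. Locally $H$ is exact, and a $B$-field transformation identifies $\mathcal T^*$ with $\bigoplus_{i\ge0}\Omega^*[-2i]$. So the pullback $\mathcal A$ of $\mathcal T^*$ to $Z$ is locally quasi-isomorphic to $\bigoplus_{i\ge0}\C[-2i]$. It follows that the natural map
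\begin{equation*}
\psi\C\otimes\mathcal A|_{Z_0}\to\psi\mathcal A
\end{equation*}
is an isomorphism. It intertwines $\tau\otimes1$ with $\tau$, so (\ref{eq:nil}) holds on $\psi\mathcal A$. As $Z\to\Delta$ is proper and $\mathcal A$ has locally constant cohomology sheaves, $H^j(Z_0,\psi\mathcal A)\simeq H^j(Z_w,\mathcal A)$. For large $j$ this is the twisted cohomology of $Z_w$ of parity $j$, and $\tau$ acts as $T^{\pm1}$. This proves the identity for $T$.

The type is at most $n+m$, so $d=n$ is always allowed. For optimality let $Y\to\Delta$ be a resolution of the $d$-fold fiber product of a nodal degeneration of elliptic curves. The monodromy on $H^1\otimes\dots\otimes H^1$ is unipotent with a Jordan block of size $d+1$. The product of $Y$ with a symplectic torus of dimension $2(n-d)$ is a degenerating family with $m=1$ and type $d+1$.
\end{proof}

\begin{remark}
In particular, if $n\geq 1$, a Jordan block of the maximal size $n+1$ can occur only if $J$ is of complex type at some critical point of the singular fiber.
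\end{remark}

\section{Variation of the Hodge filtration}\label{sec:var}

\subsection{Meromorphic period maps}

Let $\pi:X\to B$ be a degenerating family. Let $S$ be a connected complex manifold, $E\subset S$ a normal crossing divisor, possibly empty, and $\varphi:S\to B$ a holomorphic map with $\varphi(S\setminus E)\subset B^*$. For example $S$ may be a log resolution of $(B,B\setminus B^*)$, or $B$ itself for a holomorphic family. Pulling back gives a smooth family over $S\setminus E$, and so a flat holomorphic bundle $(\cH,\nabla)$ of twisted cohomology groups. Let $\widetilde\cH$ be Deligne's extension of $\cH$ to $S$, for which the eigenvalues of the residues have real part in $[0,1)$ \cite{del}. Where $E=\{w_1\cdots w_k=0\}$, it has a holomorphic frame with connection matrix $\sum_{a\le k}A_a\,dw_a/w_a$ for constant matrices $A_a$.

\begin{theorem}\label{main}
There are a nowhere dense closed analytic subset $\Sigma\subset S$ containing $E$, and coherent subsheaves $\cF^p\subseteq\widetilde\cH$ with torsion-free quotients, such that:
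\begin{enumerate}
\item over $S\setminus\Sigma$, $\cF^p$ is a holomorphic subbundle with fibers $F^pH(X_{\varphi(w)})$;
\item $\nabla\cF^p\subseteq\Omega^1_S(\log E)\otimes\cF^{p+2}$, and over $S\setminus\Sigma$ the induced map on graded pieces is given by the generalized Kodaira-Spencer class;
\item $\Sigma$ contains no point $w\notin E$ for which the spectral sequence of $X_{\varphi(w)}$ degenerates.
\end{enumerate}
Thus the period map $w\mapsto F^pH(X_{\varphi(w)})$ extends from $S\setminus\Sigma$ to a meromorphic section of the Grassmann bundle of $\widetilde\cH$ over $S$. The extension is holomorphic outside an analytic subset of codimension at least two.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the complement in $S$ of the set $(S\setminus E)^\circ$ of Proposition \ref{smooth}. Then (3) holds. Let $W$ be a small connected neighborhood of any point of $S$. Pull back to $W$ the complex $G^*$ of Proposition \ref{finite}, and denote its differentials by $\delta^p$. By Propositions \ref{koszul} and \ref{finite},
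\begin{equation}\label{eq:rank}
c^p(X_{\varphi(w)})={\rm rk}\,G^p-{\rm rk}\,\delta^p(w)-{\rm rk}\,\delta^{p-1}(w)
\end{equation}
for $w\in W\setminus E$ and $|p|\le n$. So $\Sigma\cap W$ is the union of $E\cap W$ and the set where some $\delta^p$ has less than its generic rank. Hence $\Sigma$ is analytic and nowhere dense.

We may assume $|p|\le n$. The kernel of $\delta^p$ is a coherent sheaf, so after shrinking $W$ it is generated by finitely many sections $v_1,\dots,v_q$. At points outside $\Sigma$ the rank of $\delta^p$ is locally constant, so their values span $\ker\delta^p(w)$. Regard one of these sections as a holomorphic map $v:W\to K^p$ and write
\begin{equation*}
v(w)=\alpha(w)+\sum_j\xi_j\beta_j(w)+\sum_j\eta_j\gamma_j(w)+\cdots,
\end{equation*}
where the omitted terms are at least quadratic in $\xi,\eta$. The part of the equation $D_{\varphi(w)}v(w)=0$ which is free of $\xi$ and $\eta$ is not affected by the truncation. It reads
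\begin{equation*}
d_H\alpha(w)+\sum_j(\pi_j-\varphi_j(w))\beta_j(w)-\sum_jd\pi_j\wedge\gamma_j(w)=0.
\end{equation*}
View $\alpha$ as a smooth form on $X\times W$ and restrict it to the total space $\{\pi(x)=\varphi(w)\}$ of the family over $W\setminus E$. Since $\alpha$ is holomorphic in $w$, on this total space we get
\begin{equation*}
d_H\alpha=\sum_jd\varphi_j\wedge\gamma_j+\sum_adw_a\wedge\frac{\partial\alpha}{\partial w_a}.
\end{equation*}
The right side lies in the ideal generated by the $dw_a$. By (\ref{eq:gm}), the section $s(w)=[\alpha(w)|_{X_{\varphi(w)}}]$ of $\cH$ is holomorphic on $W\setminus E$.

We claim that $s$ is meromorphic along $E$ as a section of $\widetilde\cH$. Take $W$ to be a polydisc with $E=\{w_1\cdots w_k=0\}$, and let $u$ be a coordinate of $s$ in the frame described above. By Proposition \ref{regular}, for each $a\le k$ and each value of the other variables, the Laurent series of $u$ in $w_a$ has finitely many negative terms. The Laurent coefficients are holomorphic in the other variables. By Baire's theorem and the identity principle, the order of the pole is bounded independently of them. This proves the claim.

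After multiplying by a power of $w_1\cdots w_k$, the $v_i$ thus give holomorphic sections $s_1,\dots,s_q$ of $\widetilde\cH$ over $W$. By Propositions \ref{koszul} and \ref{finite}, their values span $F^pH(X_{\varphi(w)})$ for every $w\in W\setminus\Sigma$. This space has constant dimension $f^p$ on $W\setminus\Sigma$ by Proposition \ref{smooth}.

Define $\cF^p$ to be the sheaf of sections of $\widetilde\cH$ whose values outside $\Sigma$ lie in $F^pH$. Over $W$ it is the kernel of the map of vector bundles
\begin{equation*}
s\mapsto(s\wedge s_{i_1}\wedge\dots\wedge s_{i_{f^p}})_{i_1<\dots<i_{f^p}}.
\end{equation*}
So it is coherent with torsion-free quotient, and (1) holds. Proposition \ref{smooth} gives (2) outside $\Sigma$. Since $\nabla$ maps $\widetilde\cH$ to $\Omega^1_S(\log E)\otimes\widetilde\cH$, the inclusion in (2) then holds everywhere by the definition of $\cF^{p+2}$. Finally, any product $s_{i_1}\wedge\dots\wedge s_{i_{f^p}}$ which is not identically zero gives holomorphic Pl\"ucker coordinates for the period map on $W$. So the period map is meromorphic, and on removing common factors we see that its indeterminacy locus has codimension at least two.
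\end{proof}

\subsection{Special fibers}

The freedom in the choice of $\varphi$ lets us treat the fibers over $\Sigma$ as well. For the rest of this section $\pi:X\to B$ is a holomorphic family with compact fibers over a connected base.

\begin{proposition}\label{strata}
There are closed analytic subsets $B=B_0\supseteq B_1\supseteq\dots\supseteq B_{m+1}=\emptyset$ such that each $B_j\setminus B_{j+1}$ is smooth, and over each of its components the $F^pH(X_b)$ form holomorphic subbundles satisfying Griffiths transversality. Moreover $\cP^p$ is holomorphic on any open subset of $B$ on which $f^p$ is constant and $\cP^p$ is continuous.
\end{proposition}
\begin{proof}
Given $B_j$, apply Theorem \ref{main} to each component of a resolution of $B_j$ which is an isomorphism over the smooth locus. Let $B_{j+1}$ be the union of the singular locus of $B_j$ and the images of the sets $\Sigma$. It is analytic by the proper mapping theorem and is nowhere dense in $B_j$. This proves the first statement. The second follows from the Riemann extension theorem, since $\cP^p$ is holomorphic outside $B_1$.
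\end{proof}

\begin{proposition}\label{ddbar}
The set $B'$ of points $b$ for which the spectral sequence of $X_b$ degenerates is the complement of a closed analytic subset. If one fiber satisfies the $\partial\db$-lemma, then the fibers which satisfy it are exactly those over the complement in $B'$ of a nowhere dense real analytic subset. In particular they lie over a dense open set of full measure.
\end{proposition}
\begin{proof}
By Proposition \ref{duality}, $B\setminus B'$ is the set where $c^p+c^{-p-2}>h^{[p]}$ for some $p$. This is analytic by (\ref{eq:rank}). Suppose that one fiber satisfies the $\partial\db$-lemma. Then $B'$ is non-empty, hence dense and connected. Over $B'$ the $F^pH$ are holomorphic subbundles by Theorem \ref{main}, and $F^pH$ and $F^{-p-2}H$ have complementary ranks. So in a flat real frame the failure of (\ref{eq:opp}) is the vanishing of a finite product of real analytic determinants. By assumption this product does not vanish at some point. As $B'$ is connected, its zero set is nowhere dense.
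\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Complex type}

We show that the holomorphicity theorem of \cite{bar} does not hold as it stands without a hypothesis on the fibers.

\begin{proposition}\label{counter}
There is a holomorphic family of compact complex manifolds $X_t$, $t\in\C^2$, with $H=0$, such that every $f^p(X_t)$ is independent of $t$, but $\cP^{-1}(t)$ has no limit as $t\to0$ in $\C^2\setminus\{0\}$.
\end{proposition}
\begin{proof}
Let $M=S^3\times S^3\times T^4$, fibered over $\mathbb P^1\times\mathbb P^1$ by the Hopf maps. Let $\theta_1,\theta_2$ be the standard connection forms and $z_1,z_2$ linear complex coordinates on $T^4$. Put
\begin{equation*}
x=d\theta_1,\quad y=d\theta_2,\quad\theta=\theta_1+i\theta_2,\quad a=d\theta=x+iy,\quad\phi_j=dz_j+t_j\overline\theta.
\end{equation*}
On $M\times\C^2$ declare the $(1,0)$-forms to be spanned by $\theta$, $\phi_1$, $\phi_2$, $dt_1$, $dt_2$ and the $(1,0)$-forms of $\mathbb P^1\times\mathbb P^1$. The forms $a,\overline a$ have type $(1,1)$ and $d\phi_j=dt_j\wedge\overline\theta+t_j\overline a$. So this structure is integrable, and we obtain a holomorphic family.

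The compact connected group $U(2)\times U(2)\times T^4$ acts holomorphically on each $X_t$. By averaging, the Hodge filtration can be computed with invariant forms. These make up the algebra
\begin{equation*}
\C[x,y]/(x^2,y^2)\otimes\wedge(\theta,\overline\theta,\phi_1,\overline\phi_1,\phi_2,\overline\phi_2).
\end{equation*}
The space $F^{-1}H(X_t)$ is graded by the degree of forms, and its part of degree one consists of the classes of closed $(1,0)$-forms. As $a$ and $\overline a$ are independent, for $t\ne0$ this part is the line spanned by $[t_2dz_1-t_1dz_2]$. This line has no limit as $t\to0$, so neither does $F^{-1}H(X_t)$.

It remains to compute the dimensions. Let $M_s$ be $S^3\times S^3\times T^2$ with the complex structure defined in the same way by $\theta$ and $\phi=dz+s\overline\theta$. After a linear change of $\phi_1,\phi_2$, the bigraded differential algebra of invariant forms on $X_t$ is the tensor product of that of $M_s$ with that of an elliptic curve. Here $s=0$ for $t=0$ and $s=1$ otherwise. So it suffices to show that $f^p(M_s)$ is independent of $s$.

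Invariant forms on $M_s$ have levels between $-2$ and $2$, so $f^p(M_s)=0$ for $p<-2$. By (\ref{eq:dual}) we have $f^{-1}=h^{[1]}/2$, and all the other $f^p$ are determined by $f^{-2}$. The invariant forms of level $-2$ are the forms $\theta\wedge\phi\wedge c$ with $c\in\C[x,y]/(x^2,y^2)$. Such a form is closed exactly when $ac=0$ and $s\overline ac=0$.

If $s=0$, the solutions are spanned by $\overline a$ and $xy$. On $S^3\times S^3$ the form $\theta\,xy$ is exact, while
\begin{equation*}
\theta\,\overline a=\theta_1x+\theta_2y+i\,d(\theta_1\theta_2)
\end{equation*}
is not. So $f^{-2}=1$. If $s\ne0$, the solutions are spanned by $xy$. The form $\theta\phi\,xy$ is cohomologous to $s\,\theta\overline\theta\,xy$, which is a non-zero multiple of the volume form of $S^3\times S^3$. So again $f^{-2}=1$.
\end{proof}

\begin{remark}
The family $M_s$ shows that over a one-dimensional base, where the period map always has a holomorphic extension, the extension can differ from the Hodge filtration of a smooth special fiber. Indeed the line $F^{-2}H(M_s)$ lies in $H^6$ for $s\ne0$ and in $H^4$ for $s=0$.

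At a singular fiber indeterminacy occurs even if all smooth fibers are K\"ahler. Pull back the twistor family of a $4$-torus from $\mathbb P^1$ to the blow-up of $\C^2$ at the origin, and compose with the blow-down. This is a degenerating family over $\C^2$ whose period map $\cP^{-2}$ is a non-constant function of $[t_1:t_2]$. We do not know whether indeterminacy can occur at a smooth fiber of a family whose general fiber satisfies the $\partial\db$-lemma.
\end{remark}

\subsection{Symplectic type}

For a compact manifold of symplectic type the spectral sequence always degenerates, and the $\partial\db$-lemma is equivalent to the strong Lefschetz property \cite{cav}, \cite[Section 5.1]{bar}. Cho \cite{cho} constructed a compact K\"ahler manifold $(M,\omega)$ with a second symplectic form $\sigma$ for which this property fails. For $t$ in a small disc, the closed pure spinor $dt\wedge e^{i(\sigma+t\omega)}$ defines a holomorphic family whose fibers have symplectic forms $\sigma+{\rm Re}(t)\,\omega$. The product of the determinants of the Lefschetz maps is a polynomial in ${\rm Re}(t)$. It is non-zero because $\omega$ is K\"ahler, and it vanishes at $0$. So for small $t$ the $\partial\db$-lemma fails exactly when ${\rm Re}(t)=0$. The real analytic set in Proposition \ref{ddbar} therefore cannot be replaced by a complex analytic one.

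Theorem \ref{monodromy} also shows that not every holomorphic family over $\Delta^*$ can be completed to a degenerating family over $\Delta$. Take the flat $T^2$-bundle with holonomy a hyperbolic element of $SL(2,\mathbb Z)$, with its fiberwise area form $\omega$ and the pure spinor $dw\wedge e^{i\omega}$. All fibers satisfy the $\partial\db$-lemma, but the monodromy is not quasi-unipotent.

\section{Variation of Hodge structure for generalized K\"ahler total spaces}\label{sec:gk}

\subsection{Generalized K\"ahler geometry}

A generalized K\"ahler structure is a pair of commuting generalized complex structures $J_1,J_2$ such that $\langle G\,\cdot,\cdot\rangle$ is positive definite on $\TT M$, where $G=-J_1J_2$. We use two results of Gualtieri \cite{gualhod}. First, on a compact generalized K\"ahler manifold both structures satisfy the $\partial\db$-lemma, and twisted cohomology is the direct sum of the spaces of harmonic forms of level $r$ for $J_1$ and level $s$ for $J_2$. Second, let $*$ be the Clifford product of an oriented orthonormal basis of the $+1$-eigenspace of $G$. Then $\langle*\alpha,\overline\alpha\rangle$ is a definite Hermitian form on the forms of each parity.

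Let $C_j=\exp(\frac\pi2J_j)$ in the spin representation. It is a real operator which acts by $i^{-k}$ on forms of level $k$ for $J_j$. Both $C_1C_2$ and $*$ are lifts of $-G$ to the spin group, so $C_1C_2=\pm*$.

\subsection{Polarizations}

In a smooth family of generalized K\"ahler manifolds both Hodge decompositions may vary \cite[Section 6.4]{bar}. If the total space is generalized K\"ahler, we find that one of them is flat, as the K\"ahler class is in the classical case. The first step of the proof is an instance of generalized K\"ahler reduction \cite{bcg}.

\begin{proposition}\label{polar}
Let $(X,H,J_1,J_2)$ be generalized K\"ahler and let $\pi:X\to B$ be a degenerating family for $J_1$. Then the fibers over $B^*$ are generalized K\"ahler, and their Hodge decomposition for $J_2$ is flat. Their Hodge decomposition for $J_1$ is a polarized real variation of Hodge structure on the twisted cohomology of each parity.
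\end{proposition}
\begin{proof}
We work over $B^*$. The bundle $N=\pi^*T^*B$ is isotropic and $J_1$-invariant, so $GN=J_2N$. By positivity $N\oplus GN$ is non-degenerate. Its orthogonal complement $W$ is invariant under $J_1$ and $J_2$, and $N^\perp=N\oplus W$. So $J_1$, $J_2$ and $G$ induce endomorphisms of $N^\perp/N\simeq W$. Let $L_2$ be the $+i$-eigenbundle of $J_2$. Since $N\cap J_2N=0$, we have $L_2\cap W_\C=L_2\cap N^\perp_\C$. The sections of this bundle are closed under the Dorfman bracket, as this holds for both $L_2$ and $N^\perp$. Hence the induced $J_2$ is integrable, and the fibers form a smooth family of generalized K\"ahler manifolds.

Let $v$ be a real vector field on $B^*$. As $J_2N$ is a complement to $N^\perp$, there is a section $\nu$ of $N$ such that the vector part of $J_2\nu$ lifts $v$. By \cite[Section 3.3]{bar}, the generalized Kodaira-Spencer class of $v$ for $J_2$ is represented by
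\begin{equation*}
(a,b)\mapsto\langle[J_2\nu,a],b\rangle=\langle[J_2\nu+i\nu,a],b\rangle-i\langle[\nu,a],b\rangle,\qquad a,b\in\Gamma(L_2\cap W_\C).
\end{equation*}
The first term vanishes because $J_2\nu+i\nu$ is a section of $L_2$. The second vanishes because $\Gamma(N)$ is an ideal in $\Gamma(N^\perp)$ \cite[Section 2.2]{bar}. By Proposition \ref{smooth}, the Hodge filtration of $J_2$ is flat. So is its conjugate, and hence so are the Hodge decomposition of $J_2$ and the action of $C_2$ on cohomology.

Fix a parity $p$, and orient the fibers so that $\langle C_1C_2\alpha,\overline\alpha\rangle$ is positive on forms of this parity. Then
\begin{equation*}
\widetilde Q(\alpha,\beta)=Q(C_2\alpha,\beta)
\end{equation*}
is a flat real bilinear form on $H^{[p]}$. It pairs classes of $J_1$-levels $r$ and $r'$ trivially unless $r+r'=0$, and $\widetilde Q(C_1\alpha,\overline\beta)$ is a positive definite Hermitian form. Since $C_1^2=(-1)^p$, it follows that $\widetilde Q$ is $(-1)^p$-symmetric. Choose $k\equiv p$ modulo $2$, and give classes of $J_1$-level $r$ the Hodge type $(\frac{k-r}2,\frac{k+r}2)$. Then $C_1$ is the Weil operator and $\widetilde Q$ is a polarization. The filtration is holomorphic and satisfies transversality by Theorem \ref{main}.
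\end{proof}

\begin{remark}
In this situation let $\varphi:\Delta\to B$ be as in Section \ref{sec:res}. By Theorem \ref{monodromy} the monodromy $T$ becomes unipotent after a base change $w\mapsto w^e$. For a polarized real variation on $\Delta^*$ with unipotent monodromy, the limit Hodge filtration and the weight filtration of $\log T$ form a polarized mixed Hodge structure \cite[Theorem 6.16]{sch}, \cite{cks}. By Proposition \ref{polar} this applies here. The limit filtration is the fiber at $0$ of the filtration $\cF^p$ of Theorem \ref{main}. With $d$ as in Theorem \ref{monodromy}, the weights lie between $k-d$ and $k+d$.
\end{remark}

\end{document}
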